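\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\title{Cubes and higher powers of Hamilton cycles in randomly perturbed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how many random edges must be added to an $n$-vertex graph of minimum degree $\alpha n$ to create the $r$-th power of a Hamilton cycle. For $r=2$ the answer for all $\alpha$ was completed by B\"ottcher, Parczyk, Sgueglia and Skokan. We determine the threshold, up to a constant factor, for $r=3$ and every $\alpha$, and for every $r\ge3$ when $\alpha\le 1/(r+1)$. In the latter range it is $n^{-(1-\alpha)/(r-2r\alpha)}$, so the exponent varies continuously with $\alpha$. For the cube it has infinitely many jumps above $\alpha=1/4$. This proves a conjecture and answers a question of those authors, and solves a problem of Nenadov and Pham.
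\end{abstract}

\maketitle

\section{Introduction}

Powers of Hamilton cycles are a standard test for embedding methods, in dense and in random graphs alike. The \emph{$r$-th power} $C_n^r$ of a Hamilton cycle arises by ordering $n$ vertices cyclically and joining any two at distance at most $r$. Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} proved that minimum degree $rn/(r+1)$ forces $C_n^r$ when $n$ is large. In the binomial random graph $G(n,p)$ the threshold is $n^{-1/r}$, by Riordan~\cite{R1} for $r\ge3$ and by Kahn, Narayanan and Park~\cite{KNP} for $r=2$.

The randomly perturbed model of Bohman, Frieze and Martin~\cite{BFM} links the two settings. A function $\hat p_\alpha(n)$ is the \emph{perturbed threshold} for $C_n^r$ if there are constants $C>c>0$ with the following properties. For $p\ge C\hat p_\alpha$ and all $n$-vertex graphs $G$ with $\delta(G)\ge\alpha n$, the union $G\cup G(n,p)$ contains $C_n^r$ asymptotically almost surely (a.a.s.). For $p\le c\hat p_\alpha$ there are such graphs $G$ for which it a.a.s.\ does not.

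B\"ottcher, Parczyk, Sgueglia and Skokan~\cite{BPSS} completed the determination of $\hat p_\alpha$ for $r=2$. For $r=3$ the whole range $0<\alpha\le\frac12$ remained open. They conjectured that $\hat p_{1/4}=n^{-1/2}$. They also asked whether $\hat p_\alpha$ equals $n^{-(1-\alpha)/(3-6\alpha)}$ for $\alpha<\frac14$ and $n^{-(1-\alpha)/(5/2-4\alpha)}$ for $\frac14\le\alpha\le\frac12$. We settle the case $r=3$ completely. Let
\begin{gather*}
\cK=\{3,4,7,10\}\cup\{3j+2:j\ge1\}=\{3,4,5,7,8,10,11,14,17,\dots\},\\
\alpha_2=\tfrac12,\quad \alpha_3=\tfrac25,\quad \alpha_4=\tfrac4{11},\quad \alpha_7=\tfrac6{19},\quad \alpha_{10}=\tfrac8{27},\quad \alpha_{3j+2}=\tfrac{j+1}{4j+2}.
\end{gather*}
The numbers $\alpha_k$ decrease to $\frac14$. For $k\in\cK$ let $k^-$ be the predecessor of $k$ in $\cK\cup\{2\}$.

\begin{theorem}[Cube of a Hamilton cycle]\label{thm:cube}
The perturbed threshold for $C_n^3$ is
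\[
\hat p_\alpha(n)=\begin{cases}
0&\text{if }\alpha\ge\frac34,\\
n^{-1}&\text{if }\frac12<\alpha<\frac34,\\
n^{-1}\log n&\text{if }\alpha=\frac12,\\
n^{-(k-1)/(2k-3)}&\text{if }\alpha_k<\alpha<\alpha_{k^-}\text{ with }k\in\cK,\\
n^{-(k-1)/(2k-3)}(\log n)^{1/(2k-3)}&\text{if }\alpha=\alpha_k\text{ with }k\in\cK,\\
n^{-(1-\alpha)/(3-6\alpha)}&\text{if }0\le\alpha\le\frac14.
\end{cases}
\]
\end{theorem}

The cases $\alpha=0$ and $\alpha>\frac12$ are known~\cite{R1,KSS,DRRS,NT}. Theorem~\ref{thm:cube} confirms the conjecture and the first proposed formula, and shows that the second formula fails for every $\alpha\in(\frac14,\frac12]$. The continuous part extends to all higher powers.

\begin{theorem}[Higher powers]\label{thm:power}
For $r\ge3$ and $0<\alpha\le\frac1{r+1}$, the perturbed threshold for $C_n^r$ is
$\hat p_\alpha(n)=n^{-(1-\alpha)/(r-2r\alpha)}$.
\end{theorem}

\subsection{Related work}
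The closest earlier result is due to Nenadov and Pham~\cite{NP}. For $r\ge3$ and $\eps>0$ they showed that $\delta(G)\ge(\frac1{r+1}+\eps)n$ and $p\ge Cn^{-1/(r-1)}$ yield $C_n^r$ with probability at least $\frac12$, and they posed the problem of removing $\eps$. The case $\alpha=\frac1{r+1}$ of Theorem~\ref{thm:power} does this. For smaller $\alpha$, B\"ottcher, Montgomery, Parczyk and Person~\cite{BMPP} proved an upper bound $n^{-1/r-\eta}$ with some $\eta>0$ and asked for the best $\eta$, which Theorem~\ref{thm:power} supplies. Graphs with $\alpha>\frac12$ are treated in~\cite{DRRS,NT,ADRRS,ADR}, and clique factors in~\cite{AKRT}.

We use several known ideas. From~\cite{BPSS} we take the bipartite lower bound construction, the division into an extremal and a non-extremal case, and the plan of first covering the large side by random edges and then inserting the small side by Hall's theorem. The absorbing method is due to R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} and was applied to perturbed graphs in~\cite{DRRS,NT}, among others. Pham, Sah, Sawhney and Simkin~\cite{PSSS} obtained fractional powers of $\log n$ by combining spread measures with Riordan's coupling~\cite{R2}, and Frieze~\cite{F} used that coupling to find cyclic chains of copies of a graph.

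\subsection*{Organisation}
Section~\ref{sec:tools} collects tools. Section~\ref{sec:overview} explains the strategy, proves the lower bounds and reduces the upper bounds to three theorems. These are proved in Sections~\ref{sec:ext}--\ref{sec:half}, and the auxiliary lemmas in Section~\ref{sec:aux}. Section~\ref{sec:conc} discusses what remains open. Routine proofs are in Appendix~\ref{sec:app}.

\subsection*{Notation}
The graph $G$ has vertex set $V$ of size $n$, and $n$ is large. We write $N(S)$ for the common neighbourhood of $S$ in $G$, and $e(X,Y)$ for the number of pairs in $X\times Y$ adjacent in $G$. The \emph{$1$-density} $m_1(F)$ is the maximum of $e(J)/(v(J)-1)$ over subgraphs $J\subseteq F$ with $v(J)\ge2$. It is attained inside a block of $F$. The square $P_k^2$ of the $k$-vertex path has $1$-density $d_k:=(2k-3)/(k-1)$, and it is \emph{strictly $1$-balanced}, that is, no proper subgraph attains this ratio.

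An \emph{$r$-path} is a sequence of at least $r$ distinct vertices in which any two at distance at most $r$ are adjacent in the perturbed graph. Its \emph{ends} are the sets of its first $r$ and its last $r$ vertices. A set $S$ is \emph{$\xi$-good} if $|N(S)|\ge\xi n$, and an $r$-path is $\xi$-good if both ends are.

We write $x\ll y$ when $x>0$ is sufficiently small in terms of $y$. By monotonicity we may take $p$ equal to any stated bound. Each proof uses a bounded number of independent \emph{fresh} copies of $G(n,p)$, which only affects $C$. All error probabilities are uniform in $G$ and in any sets fixed beforehand.

\section{Tools}\label{sec:tools}

\subsection{Subgraphs in random graphs}
Consider a family of subgraphs of $K_n$, and let $\mu$ be the expected number of them present in $G(n,p)$. Let $\Delta$ be the expected number of ordered pairs of distinct members that share an edge and are both present. Janson's inequality~\cite{JLR} bounds the probability that none is present both by $\exp(-\mu+\Delta)$ and by $\exp(-\mu^2/(2\mu+2\Delta))$. Put
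\[
\omega(F)=\min\{n^{v(J)-1}p^{e(J)}:J\subseteq F,\ e(J)\ge1\}.
\]
If $m_1(F)\le d$ and $p\ge Cn^{-1/d}$ with $C\ge1$, then $\omega(F)\ge C$.

\begin{lemma}\label{lem:janson}
For every graph $F$ there is $c>0$ such that the following holds. If $\cE$ is a family of at least $\theta n^{v(F)}$ injections $V(F)\to V$, then the probability that none of them embeds $F$ in $G(n,p)$ is at most $\exp(-c\theta\omega(F)n)$.
\end{lemma}

Here $\theta$ may depend on $n$. When $\theta\omega(F)$ is large, a union bound handles $2^{O(n)}$ families at once, and this is how we use the lemma in greedy constructions. The next lemma is a variant of~\cite[Lemma~2.9]{BPSS}.

\begin{lemma}\label{lem:sparse}
For every graph $F$, edge $e\in E(F)$ and $K\in\mathbb N$ there are $\gamma,C>0$ such that the following holds. Let $H$ be a graph on at least $n/2$ vertices of $V$ with $\delta(H)\ge m\ge1$ and $\Delta(H)\le\gamma n$. If $\omega(F-e)\ge C\log n$, then a.a.s.\ $H\cup G(n,p)$ contains $Km$ disjoint copies of $F$ inside $V(H)$.
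\end{lemma}

\subsection{Counting}
The following two facts are standard consequences of convexity. Whenever we apply them, tuples with a repeated vertex are negligible.

\begin{lemma}\label{lem:convex}
\begin{enumerate}[label=\upshape(\roman*)]
\item If $e(X,Y)\ge\tau|X||Y|$, then at least $\tau^s|X|^s/2$ tuples in $X^s$ have at least $\tau^s|Y|/2$ common neighbours in $Y$.
\item If $\cE\subseteq X^h$ has density $\tau$, then a proportion at least $\tau^{s^h}$ of all sequences $(S_1,\dots,S_h)$ of $s$-tuples from $X$ satisfy $S_1\times\dots\times S_h\subseteq\cE$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:inj}
For $\tau>0$ and $s\in\mathbb N$ there is $c>0$ such that the following holds. Let $X\subseteq Y\subseteq V$ with $|X|\ge\tau n$. Suppose the domain of a uniformly random injection into $Y$ contains at least $\tau n/(2s)$ given disjoint sets of size at most $s$. Then with probability $1-e^{-\Omega(n)}$ at least $cn$ of these sets are mapped into $X$.
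\end{lemma}

\subsection{Spread distributions}
A random subset of a finite set $X$ is \emph{$q$-spread} if it contains each fixed $S\subseteq X$ with probability at most $q^{|S|}$.

\begin{theorem}[Frankston, Kahn, Narayanan and Park~\cite{FKNP}, as stated in~\cite{PSSS}]\label{thm:FKNP}
There is a constant $K$ such that the following holds. If $\mathcal H\subseteq2^X$ supports a $q$-spread distribution, then a binomial random subset of $X$ of density $\min\{1,Kq\log|X|\}$ contains a member of $\mathcal H$ with probability tending to $1$ as $|X|\to\infty$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.6]{BHKMP}, extending~\cite{R2}}]\label{thm:couple}
For each strictly $1$-balanced graph $F$ there is $\eps>0$ such that the following holds for $p\le n^{-1/m_1(F)+\eps}$ and $\pi\le p^{e(F)}/2$. Select each copy of $F$ in $K_n$ independently with probability $\pi$. This selection can be coupled with $G(n,p)$ so that a.a.s.\ all selected copies lie in $G(n,p)$.
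\end{theorem}

The next statement is a special case of the result of~\cite{PSSS} on super-regular pairs, in the form given in~\cite[Section~2.1]{NP}.

\begin{theorem}\label{thm:match}
For each $\tau>0$ there are $\eps,K>0$ such that, for large $u$, every bipartite graph with parts of size $u$, minimum degree at least $\tau u$ and at least $(1-\eps)u^2$ edges has a $(K/u)$-spread distribution on its perfect matchings.
\end{theorem}

\begin{lemma}\label{lem:order}
Let $K\ge2$ and $\log_2n\le b\le n$. Suppose $b$ objects are placed at random on $b$ cyclically ordered positions so that, for every $s$, any $s$ given objects take $s$ given positions with probability at most $(K/n)^s$. Then any $q$ distinct relations of the form `$o'$ immediately follows $o$' hold together with probability at most $(K^2/n)^q$.
\end{lemma}

\section{Proof overview}\label{sec:overview}

\subsection{Strategy}\label{sec:strategy}
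We describe $r$-paths by words in the letters $\la$ and $\lb$. Join two letters of a word when their distance is at most $r$. The \emph{$\la$-graph} and the \emph{$\lb$-graph} are the subgraphs induced by the letters of one kind. They will consist of random edges, while edges between different letters will come from $G$. So we want words with few letters $\la$ in which both graphs have small $1$-density.

For Theorem~\ref{thm:power} we space the letters $\la$ evenly. Given a real $\lambda\ge r$ and an integer $t\ge2$, put
\[
b=\max\{rt,\lfloor\lambda t\rfloor-1\},\qquad \lambda'=b/t,\qquad s_i=\lfloor i\lambda'\rfloor-\lfloor(i-1)\lambda'\rfloor\ge r.
\]
Let $W(\lambda,t)=\lb^{s_1}\la\lb^{s_2}\la\cdots\la\lb^{s_t}$, and let $F(\lambda,t)$ be its $\lb$-graph. The $\la$-graph has no edges, and
\begin{equation}\label{eq:size}
\lambda(t-1)\le b=v(F(\lambda,t))\le\lambda t.
\end{equation}
Set $\rho(\lambda)=r-r/\lambda$. For $\lambda=(1-\alpha)/\alpha$, the threshold in Theorem~\ref{thm:power} is $n^{-1/\rho(\lambda)}$.

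An error of $\eps$ in $\lambda$ changes this probability by a factor $n^{\Theta(\eps)}$, so we cannot afford to waste a linear number of vertices. An error of $O(1/\log n)$, however, costs only a constant factor. This allows us to cut the cycle into pieces of logarithmic length, which Janson's inequality can handle.

For the cube with $\alpha>\frac14$, even spacing is no longer optimal in general. We repeat instead the \emph{periods}
\[
\Pi_3=\lb^3\la^2,\qquad \Pi_{3j+1}=(\lb^3\la)^j\,\lb\la\,(\lb^3\la)^j\la,\qquad \Pi_{3j+2}=(\lb^3\la)^j\,\lb\la .
\]
For $k\in\cK$ the proportion of letters $\la$ in $\Pi_k$ is $\alpha_k$. We write $\mu_k=1/\alpha_k-1$.

Call a letter $\lb$ a \emph{hinge} if the nearest letters $\lb$ on its two sides are at distance at least four from each other. A \emph{link} is the sequence of letters $\lb$ from one hinge to the next, both included. If $r=3$ and a cyclic word with at least two hinges avoids $\lb^4$, then every edge of its $\lb$-graph lies in the square of the path along a link. When $\Pi_k$ is repeated, each link has at most $k$ letters and the $\la$-graph has maximum degree one. Hence both graphs have $1$-density at most $d_k$.

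\subsection{Lower bounds}
For $\alpha<\frac12$ let $H_\alpha$ be complete bipartite with classes $A$ and $B$, where $|A|=\lceil\alpha n\rceil$. For $r=3$ the first bound below was observed in~\cite{BPSS}.

\begin{proposition}\label{prop:low1}
Let $r\ge3$, $0<\alpha\le\frac1{r+1}$ and $p=cn^{-(1-\alpha)/(r-2r\alpha)}$ with $c$ small. Then a.a.s.\ $H_\alpha\cup G(n,p)$ has no copy of $C_n^r$.
\end{proposition}

\begin{proof}
A copy has at least $rn-2r|A|$ edges inside $B$, and these are determined by the positions of the vertices of $B$. So the probability of a copy is at most $n^{|B|}p^{rn-2r|A|}\le c^{r(1-2\alpha)n}p^{-2r}=o(1)$.
\end{proof}

\begin{proposition}\label{prop:low2}
Let $k\in\cK$, and suppose that
\begin{enumerate}[label=\upshape(\roman*)]
\item $\alpha_k<\alpha<\alpha_{k^-}$ and $p=cn^{-1/d_k}$, or
\item $\alpha=\alpha_k$ and $p=cn^{-1/d_k}(\log n)^{1/(2k-3)}$.
\end{enumerate}
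If $c=c(\alpha)$ is small, then a.a.s.\ $H_\alpha\cup G(n,p)$ has no copy of $C_n^3$.
\end{proposition}

\begin{proof}
Let $X_\ell$ and $Y$ count the copies of $P_\ell^2$ and $K_4$ in $G(n,p)$. In case~(i) put $\ell=k$. Then a.a.s.\ $X_\ell+Y\le2cn$, by the inequalities of Chebyshev and Markov. In case~(ii) let $\ell$ be the successor of $k$ in $\cK$. Then a.a.s.\ $X_\ell+Y\le n^{1-1/(2k-3)+o(1)}$, by Markov's inequality.

Suppose there is a copy of $C_n^3$. The vertices of $A$ cut it into $|A|$ possibly empty \emph{runs} of vertices of $B$. Call a run \emph{short} if it has at most one vertex. There are at least two short runs, as otherwise $X_\ell\ge|B|-\ell$. A \emph{segment} consists of two successive short runs and the $j\ge0$ runs between them. Its \emph{order} is its number of vertices, and its \emph{length} is $j+1$. Its \emph{weight} counts its vertices, with those in the two short runs counted as one half. The weights sum to $|B|$ and the lengths to $|A|$. The vertices of a segment span the square of a path in $G(n,p)$.

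We claim that, for each $h\in\cK$, a segment of order less than $h$ whose runs have size at most three satisfies
\begin{equation}\label{eq:ratio}
\text{weight}\le\mu_{h^-}\cdot\text{length}.
\end{equation}
Put $v=h-1$ and $q=\lfloor v/3\rfloor$. The weight is at most each of $3j+1$, $(v+3j)/2$ and $v$. Use these bounds for $j<q$, $j=q$ and $j>q$, respectively. As $v/(q+2)\le(v+3q)/(2q+2)$, the ratio of weight to length is at most
\[
\max\Big\{3-\frac2q,\ \frac{v+3q}{2q+2}\Big\},
\]
where the first term is omitted if $q=0$. For $h=3,4,5,7,8,10,11$ this equals $1,\frac32,\frac74,2,\frac{13}6,\frac73,\frac{19}8$. For $h=3q+2$ with $q\ge4$ it equals $3-2/q$. In each case this is $\mu_{h^-}$, which proves~\eqref{eq:ratio}.

Call a segment \emph{bad} if it has order at least $\ell$ or has a run of size at least four. The bad segments have total order at most $\ell(X_\ell+Y)$. In case~(i) we get $|B|\le\mu_{k^-}|A|+2kcn$, which is false for small $c$.

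In case~(ii) let $Z$ count the segments of order less than $k$ that are not bad. Applying~\eqref{eq:ratio} with $h=k$ and $h=\ell$ gives
\[
|B|\le\mu_k|A|-(\mu_k-\mu_{k^-})Z+\ell(X_\ell+Y).
\]
Since $|B|=\mu_k|A|+O(1)$, we have $Z=O(X_\ell+Y+1)$. Hence at most $k(Z+Y)\le n^{1-1/(2k-3)+o(1)}$ vertices of $B$ lie in no copy of $P_k^2$ in $G(n,p)$.

On the other hand, the expected number of copies through a vertex is some $\nu\le kc\log n$. By Harris' inequality the vertex lies in none with probability at least $(1-o(1))e^{-\nu}$. By Janson's inequality two given vertices both lie in none with probability at most $(1+o(1))e^{-2\nu}$, where $\Delta=o(1)$ because $P_k^2$ is strictly $1$-balanced. By Chebyshev's inequality, a.a.s.\ at least $n^{1-kc}/4$ vertices of $B$ lie in no copy. For small $c$ this is a contradiction.
\end{proof}

\begin{proposition}\label{prop:low3}
Let $G$ be $K_{\lfloor n/2\rfloor,\lfloor n/2\rfloor}$, with a universal vertex added if $n$ is odd. For $p=(\log n)/(2n)$, a.a.s.\ $G\cup G(n,p)$ has no copy of $C_n^3$.
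\end{proposition}

\begin{proof}
A.a.s.\ $G(n,p)$ has at least $n^{1/3}$ isolated vertices and at most $\log^4n$ triangles. In a copy of $C_n^3$, all but at most four of these isolated vertices are followed by three vertices of the opposite class. These triples are distinct triangles of $G(n,p)$, which is impossible.
\end{proof}

\subsection{Proof of the main theorems and stability}
Call $G$ \emph{$(\alpha,\beta)$-extremal} if some set of at least $(1-\alpha-\beta)n$ vertices spans at most $\beta n^2$ edges. We consider two settings.
\begin{enumerate}[label=\upshape(\Roman*)]
\item $r\ge3$, $0<\alpha\le\frac1{r+1}$ and $d=r(1-2\alpha)/(1-\alpha)$.
\item $r=3$, $\alpha=\alpha_k$ and $d=d_k$ for some $k\in\cK$.
\end{enumerate}

\begin{theorem}[Extremal Theorem]\label{thm:ext}
In both settings there are $\beta,C>0$ such that the following holds. Let $G$ be $(\alpha,\beta)$-extremal with $\delta(G)\ge\alpha n$. Let $p\ge Cn^{-1/d}$ in setting {\upshape(I)}, and $p\ge Cn^{-1/d}(\log n)^{1/(2k-3)}$ in setting {\upshape(II)}. Then a.a.s.\ $C_n^r\subseteq G\cup G(n,p)$.
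\end{theorem}

\begin{theorem}[Stability Theorem]\label{thm:stab}
In both settings, for each $\beta>0$ there is $C$ such that the following holds. If $\delta(G)\ge\alpha n$, the graph $G$ is not $(\alpha,\beta)$-extremal and $p\ge Cn^{-1/d}$, then a.a.s.\ $C_n^r\subseteq G\cup G(n,p)$.
\end{theorem}

\begin{theorem}\label{thm:half}
There is $C$ such that, if $\delta(G)\ge n/2$ and $p\ge C(\log n)/n$, then a.a.s.\ $C_n^3\subseteq G\cup G(n,p)$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:cube} and~\ref{thm:power}]
We need only consider $0<\alpha\le\frac12$. The lower bounds are Propositions~\ref{prop:low1}--\ref{prop:low3}. The three theorems above give the upper bounds, except when $\alpha_k<\alpha<\alpha_{k^-}$. In that case every set of at least $(1-\alpha_k-\beta)n$ vertices induces minimum degree at least $(\alpha-\alpha_k-\beta)n$. So $G$ is not $(\alpha_k,\beta)$-extremal for small $\beta$, and Theorem~\ref{thm:stab} applies.
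\end{proof}

\subsection{Auxiliary lemmas}
The first lemma reduces our task to covering most vertices by few paths. Put
\[
d_0=\begin{cases}3/2&\text{if }r=3\text{ and }\alpha>1/3,\\ 7/4&\text{if }r=3\text{ and }\alpha\le1/3,\\ r-1-\frac1{2r+1}&\text{if }r\ge4.\end{cases}
\]
Then $d_0<r-1\le d$ in setting~(I), and $d_0\le d$ in setting~(II).

\begin{lemma}[Absorbing Lemma]\label{lem:absorb}
For $r\ge3$ and $\alpha,\xi>0$ there are $\eta,C>0$ such that the following holds whenever $\delta(G)\ge\alpha n$, $\sqrt n\le N\le n$ and $p\ge CN^{-1/d_0}$. Suppose that, for each fixed set $Z$ with $|Z|\le N$, a.a.s.\ $V\setminus Z$ can be partitioned into at most $\eta N$ parts, each a single vertex or a $\xi$-good $r$-path of $G\cup G(n,p)$. Then a.a.s.\ $C_n^r\subseteq G\cup G(n,3p)$.
\end{lemma}

\begin{lemma}[Tiling Lemma]\label{lem:tile}
Let $\Lambda\ge r\ge3$ and $\eps>0$. There is $C$ such that the following holds for every $\lambda=\lambda(n)\in[r,\Lambda]$.
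\begin{enumerate}[label=\upshape(\roman*)]
\item We have $m_1(F(\lambda,t))\le\rho(\lambda)$ for all $t\ge2$.
\item If $p\ge Cn^{-1/\rho(\lambda)}$, then a.a.s.\ every set $U\subseteq V$ can be covered, up to $n/\log^2n$ vertices, by at most $\eps n/\log n$ disjoint subgraphs of $G(n,p)[U]$, each a copy of some $F(\lambda,t)$.
\end{enumerate}
\end{lemma}

The last two lemmas concern extremal graphs. In both, $0<\alpha\le\frac12$ and
\begin{equation}\label{eq:hier}
\beta\ll\zeta\ll\gamma\ll\alpha,1/r.
\end{equation}

\begin{lemma}\label{lem:part}
An $(\alpha,\beta)$-extremal graph $G$ with $\delta(G)\ge\alpha n$ has a partition $V=A\cup B$ with the following properties.
\begin{enumerate}[label=\upshape(E\arabic*)]
\item $\big||A|-\alpha n\big|\le\zeta n$.
\item Each vertex of $B$ has at most $2\gamma n$ neighbours in $B$ and at most $3\gamma n$ non-neighbours in $A$.
\item Each vertex of $A$ has at least $\gamma n/2$ neighbours in $B$. Apart from at most $\zeta n$ \emph{weak} vertices, each vertex of $A$ has at most $\zeta n$ non-neighbours in $B$.
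\end{enumerate}
\end{lemma}

\begin{lemma}[Filling Lemma]\label{lem:fill}
Assume {\upshape(E1)--(E3)} and $pn^{2/3}\to\infty$. Let $A'\subseteq A$ and $B'\subseteq B$ with $|B\setminus B'|\le\sqrt\zeta n$. Consider a cyclic word, or a collection of words, with at most $|A'|$ letters $\la$, and suppose the following.
\begin{itemize}
\item Each component of the $\la$-graph has at most six letters and $1$-density at most $\frac32$.
\item For some $g\in\{1,2\}$, at least $\sqrt\gamma n$ components have exactly $g$ letters.
\item At most $\sqrt\zeta n$ letters $\lb$ are assigned fixed distinct vertices of $B\setminus B'$. The other letters $\lb$ are assigned by a uniformly random injection into $B'$.
\end{itemize}
Then a.a.s.\ the letters $\la$ can be assigned distinct vertices of $A'$ so that the $\la$-graph lies in a fresh $G(n,p)$ and all edges between different letters lie in $G$.
\end{lemma}

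\section{Proof of Theorem~\ref{thm:ext}}\label{sec:ext}

Choose constants as in~\eqref{eq:hier}, take $C$ large, and let $A,B$ be given by Lemma~\ref{lem:part}. The constants in $O(\zeta n)$ depend only on $r$ and $\alpha$.

\subsection{Setting (I)}
Put $\lambda=(1-\alpha)/\alpha$, $N=\lfloor n/\log n\rfloor$ and $\xi=\alpha/2$. Any $r$ vertices of $B$ form a $\xi$-good set, and so do any $r$ non-weak vertices of $A$. As $d_0<d$, the Absorbing Lemma applies. Let $\eta$ be its constant, and fix $Z$ with $|Z|\le N$.

\step{Balancing the partition.}
The \emph{surplus} of a pair $(A',B')$ is $|B'|-\lambda|A'|$. Let $s$ be the surplus of $(A\setminus Z,B\setminus Z)$, so that $|s|=O(\zeta n)$. Unless $0\le s\le2\lambda N$ already, we remove one $\xi$-good $r$-path with $O(\zeta n)$ vertices to bring the surplus into $[0,2\lambda N]$.

The path has the form $Q_1R_1Q_2R_2\cdots Q_qR_q$. Here the $Q_i$ are disjoint $r$-paths in $B\setminus Z$, and the $R_i$ are $r$-cliques of non-weak vertices of $A\setminus Z$. By Lemma~\ref{lem:janson}, a.a.s.\ every set of $\alpha n/2$ vertices contains a random $K_r$. So by~(E2) the $R_i$ can be chosen greedily once the $Q_i$ are known.

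If $s<0$, let each $Q_i$ be a random $K_r$. Removing $Q_iR_i$ raises the surplus by $r(\lambda-1)$, and we stop when it becomes non-negative.

If $s>2\lambda N$, then
\[
\delta(G[B])\ge\alpha n-|A|=\alpha(|B|-\lambda|A|)\ge\alpha s/2 .
\]
Put $\ell=r\lceil\lambda\rceil$. By~(E2), deleting any $(2\ell+1)s$ vertices from $G[B]$ leaves at least $\alpha sn/16=\Omega(n^2/\log n)$ edges. By Lemma~\ref{lem:convex} these contain $n^{2\ell}/(\log n)^{O(1)}$ copies of $K_{\ell,\ell}$. Such a copy becomes an $r$-path on $2\ell$ vertices if each side is tiled by random $r$-cliques. As $m_1(K_r)=r/2<d$, a disjoint union of $r$-cliques has $\omega\ge n^{\Omega(1)}$. So by Lemma~\ref{lem:janson} we can greedily find up to $s$ disjoint paths $Q_i$ of this kind. Removing $Q_iR_i$ lowers the surplus by the constant $2\ell-\lambda r\ge1$, and we stop when it enters $[0,2\lambda N]$.

\step{Covering the rest.}
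Let $A',B'$ be the remaining sets, and put $\lambda^*=|B'|/|A'|$. Then $\lambda\le\lambda^*\le\lambda+O(1/\log n)$, and therefore
\[
n^{-1/\rho(\lambda^*)}=O(n^{-1/d}).
\]
By the Tiling Lemma, a fresh random graph a.a.s.\ contains at most $\eta N/4$ disjoint copies of graphs $F(\lambda^*,t_i)$ covering all but $n/\log^2n$ vertices of $B'$. Choose such a list of embeddings uniformly at random. By symmetry, given the numbers $t_i$, it is a uniformly random injection into $B'$.

By~\eqref{eq:size}, the number of letters $\la$ in the words $W(\lambda^*,t_i)$ satisfies
\[
|A'|-\frac{\eta N}4-\frac n{\log^2n}\le\sum_i(t_i-1)\le|A'|.
\]
The Filling Lemma with $g=1$ turns all the copies into $\xi$-good $r$-paths. Together with the balancing path and the uncovered vertices, they partition $V\setminus Z$ into at most $1+\eta N/2+2n/\log^2n\le\eta N$ parts. The Absorbing Lemma completes the proof.\qed

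\subsection{Setting (II)}
Here we embed a single cyclic word with exactly $|A|$ letters $\la$. Write $\Pi=\Pi_k$ and $\mu=\mu_k$. To a word with $x$ letters $\la$ and $y$ letters $\lb$ we associate the vector $(x,y)$, whose \emph{gain} is $y-\mu x$. The vector $\pi$ of $\Pi$ has gain zero.

We \emph{mark} one hinge of $\Pi$: the last $\lb$ if $k=3$, and the $\lb$ between two letters $\la$ otherwise. A marked letter may be replaced by the word
\[
S=\begin{cases}\lb\la^2\lb^3\la\lb^2&\text{if }k=3,\\ \lb\la(\lb^3\la)^j\lb&\text{if }k=3j+1,\\ \lb\la(\lb^3\la)^{j+1}\lb&\text{if }k=3j+2.\end{cases}
\]
This adds the vector $\sigma=(3,5)$, $(j+1,3j+1)$ or $(j+2,3j+4)$, respectively, which has positive gain. The first and last letters of $S$ become hinges, and no $\lb^4$ is created. The $\lb$-graph $F_S$ of $S$ is $P_5^2$ with a pendant edge, $P_{k+1}^2$ or $P_{k+3}^2$, respectively. We also use the \emph{fillers} $\lb^2\la^2$, $\lb^3\la^2$ and $\lb^2\la^3$, with vectors $f_1=(2,2)$, $f_2=(2,3)$ and $f_3=(3,2)$.

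\step{Choosing the word.}
Put $m=\max\{0,\lceil\alpha n\rceil-|A|\}$, so that $\delta(G[B])\ge m$. The gain of $T=(|A|,|B|)$ is $(\alpha n-|A|)/\alpha$, which lies between $-\zeta n/\alpha$ and $m/\alpha$. Let $h=3|\Pi|+4$, where $|\Pi|$ is the length of $\Pi$. Let $M=K\max\{m,1\}$, where the integer $K=K(k)$ is so large that
\[
T-M\sigma-h(2f_1+f_2+f_3)
\]
has gain at most zero. The gain of $f_1$ lies in $[-4,-1]$. So subtracting $f_1$ a further $q=O(\zeta n)$ times brings the gain into $[-4,0]$. Now subtract $\pi$, say $t$ times, until the first coordinate lies in $[0,|\Pi|)$. The remainder $(x,y)$ has $|x|,|y|\le h$. Since $f_3-f_1=(1,0)$ and $f_2-f_1=(0,1)$, we obtain
\[
T=t\pi+M\sigma+(q+2h-x-y)f_1+(h+y)f_2+(h+x)f_3 .
\]
All coefficients are non-negative. All but $t$ are $O(\zeta n)$, and so $t\ge n/(2|\Pi|)$.

Let $W_0$ be a cyclic word made of $t$ periods and the indicated numbers of fillers, with no two fillers consecutive. Its links have at most $k$ letters. Replacing any $M$ marked letters by $S$ gives a word with vector $T$.

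Every such word satisfies the first two conditions of the Filling Lemma with $g=2$. Indeed, between successive occurrences of $\lb^3$ stands one of $\la$, $\la^2$, $\la\lb\la$ and $\la\lb^2\la^2$, possibly followed by $\lb^2\la^2$ or $\lb^2\la^3$. So each component of the $\la$-graph has at most six letters, and its blocks are edges or triangles. Each unaltered period that is not followed by a filler contains a component with two letters.

\step{Finding $M$ copies of $F_S$.}
The square of a path in $F_S$ has at most $2k-1$ vertices. Hence every $J\subseteq F_S$ has $e(J)/v(J)\le2-3/(2k-1)<d_k$. If $m=0$, Lemma~\ref{lem:janson} therefore a.a.s.\ gives $K$ disjoint random copies of $F_S$ in $B$.

If $m\ge1$, let $e$ join the $(k-1)$-st and $(k+1)$-st vertices of that square. Every block of $F_S-e$ is contained in $P_k^2$. As $np^2<1$, for $2\le v\le k$ we have
\[
n^{v-1}p^{2v-3}\ge n^{k-1}p^{2k-3}\ge C\log n.
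\]
For connected $J$ the quantity $n^{v(J)-1}p^{e(J)}$ is multiplicative over blocks, so $\omega(F_S-e)\ge C\log n$. By~(E2), Lemma~\ref{lem:sparse} applies to $G[B]$. In both cases we have $M$ disjoint copies of $F_S$ in $B$. Let $B'$ be the rest of $B$.

\step{Embedding the $\lb$-graph.}
The \emph{objects} are these $M$ copies and the vertices of $B'$. They are as numerous as the letters $\lb$ of $W_0$. A \emph{placement} is a bijection from the objects to these letters that puts every copy of $F_S$ on a marked letter. It turns each link into a sequence of at most $k$ vertices. Here a copy of $F_S$ contributes its first vertex to the link ending at it, and its last vertex to the link starting at it. The placement is \emph{valid} if a fresh $G(n,p)$ contains the squares of all these sequences.

We show that a.a.s.\ a valid placement exists. Fix $t$ objects that include all copies of $F_S$. Place them uniformly on the marked letters, and the others uniformly on the unmarked letters. Both classes have linear size, so Lemma~\ref{lem:order} applies with some constant $K_1$. Extend the sequence of each link to $k$ distinct vertices by appending uniformly random vertices of $V$, and take its square. This gives a random set of copies of $P_k^2$ in $K_n$.

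Suppose $s$ given copies all belong to this set. Then they come from $s$ distinct links. There are at most $(k\cdot k!)^s$ ways to specify, for each copy, the order of its vertices and the size $k_i$ of its link. Such a choice prescribes $\sum(k_i-1)$ distinct relations as in Lemma~\ref{lem:order}, and $\sum(k-k_i)$ appended vertices. So it occurs with probability at most
\[
(K_1^2/n)^{\sum(k_i-1)}(2/n)^{\sum(k-k_i)}\le(K_1^2/n)^{(k-1)s}.
\]
Thus our random set is $O(n^{1-k})$-spread. Since $p^{2k-3}\ge Cn^{1-k}\log n$, Theorems~\ref{thm:FKNP} and~\ref{thm:couple} a.a.s.\ give a valid placement.

Choose a valid placement uniformly at random, and replace by $S$ the letters that carry copies of $F_S$. The $\lb$-graph of the resulting word is now embedded onto $B$. Given the positions of these copies, the vertices of $B'$ are placed uniformly, by symmetry. The Filling Lemma with $A'=A$ completes a copy of $C_n^3$.\qed

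\section{Proof of Theorem~\ref{thm:stab}}\label{sec:stab}

\begin{lemma}[Covering Lemma]\label{lem:cover}
Let $r\ge3$, $0<\alpha\le\frac12$, $\beta>0$ and $d\ge1$. Let $W_1,W_2,\dots$ be words whose lengths tend to infinity, whose proportions of letters $\la$ tend to $\alpha$, and whose $\la$-graphs and $\lb$-graphs have $1$-density at most $d$. There is $\nu>0$ such that for each $\eta>0$ there are $t$ and $C$ with the following property.

Suppose $\delta(G)\ge\alpha n$, the graph $G$ is not $(\alpha,\beta)$-extremal, $|Z|\le\nu n$ and $p\ge Cn^{-1/d}$. Then a.a.s.\ $V\setminus Z$ can be partitioned into at most $\eta n$ parts, each a single vertex or an $r$-path indexed by $W_t$. In each path, the first $r$ letters $\lb$ and the last $r$ letters $\lb$ form $(\alpha^r/2)$-good sets.
\end{lemma}

\begin{proof}
Take $\nu\ll\alpha,\beta$ and $\eps,1/t\ll\eta,\nu$. Let $W_t$ have length $h$ and $ah$ letters $\la$. Apply the degree form of the Regularity Lemma~\cite{KS} to $G-Z$. It gives clusters $V_1,\dots,V_q$ of a common size $n_0$, with $q$ bounded, and at most $\eps n$ further vertices. After at most $(\nu+\eps)n$ edges are deleted at each vertex, all edges on the clusters lie in $\eps$-regular pairs of density at least $\nu$. Let $R$ be the graph on $[q]$ formed by these pairs. Then $\delta(R)\ge(\alpha-3\nu)q$.

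The clusters of an independent set $I$ of $R$ span at most $\beta n^2$ edges of $G$, so $|I|\le(1-\alpha-\beta/2)q$. With $\kappa=a/(1-a)$, our choice of constants shows that
\begin{equation}\label{eq:hall}
\text{at least $\kappa|I|$ vertices of $R$ have a neighbour in $I$.}
\end{equation}

We claim there are weights $w_{ij}\ge0$ on the ordered adjacent pairs of $R$ such that $\sum_j(aw_{ij}+(1-a)w_{ji})=1$ for each $i$. Otherwise Farkas' lemma gives $y\in\mathbb R^q$ with $\sum y_i<0$ and $ay_i+(1-a)y_j\ge0$ for all these pairs. For $s>0$ the set $\{j:y_j\le-s\}$ is then independent, and each of its neighbours $i$ has $y_i\ge s/\kappa$. By~\eqref{eq:hall},
\[
|\{i:y_i\ge s/\kappa\}|\ge\kappa|\{j:y_j\le-s\}|.
\]
Integrating over $s>0$ gives $\sum y_i\ge0$, a contradiction.

For each pair $(i,j)$ we greedily embed $\lfloor(1-\eps)w_{ij}n_0/h\rfloor$ disjoint copies of $W_t$, with the letters $\la$ in $V_i$ and the letters $\lb$ in $V_j$. Every cluster keeps at least $\eps n_0$ unused vertices, so the density between the unused parts of $V_i$ and $V_j$ is at least $\nu/2$. By Lemma~\ref{lem:convex}(i), $\Omega(n^{ah})$ choices for the letters $\la$ have a set $X$ of $\Omega(n)$ unused common neighbours in $V_j$. By the same lemma with $Y=V$, a proportion at least $\alpha^r/2$ of the $r$-tuples in $X$ are $(\alpha^r/2)$-good. So there are $\Omega(n^h)$ suitable assignments. By Lemma~\ref{lem:janson}, a.a.s.\ at every step one of them has all the required random edges. We finish with at most $n/h$ paths and at most $3\eps n$ uncovered vertices.
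\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
In setting~(I) take the words $W((1-\alpha)/\alpha,t)$, and in setting~(II) take $\Pi_k^t\lb^3$. By Lemma~\ref{lem:tile}(i) and Section~\ref{sec:strategy}, they satisfy the assumptions of the Covering Lemma. They begin and end with $\lb^r$, so the resulting paths are $(\alpha^r/2)$-good. Let $\eta$ be given by the Absorbing Lemma for $\xi=\alpha^r/2$. The Covering Lemma, with $\eta\nu/2$ in place of $\eta$, verifies its hypothesis for $N=\lfloor\nu n\rfloor$. As $d\ge d_0$, the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:half}}\label{sec:half}

Cut a sequence of vertices into \emph{units} of two or three consecutive vertices. The sequence is a $3$-path if the units are cliques, consecutive units are completely joined, and the last vertex of each unit is adjacent to the first vertex of the next unit but one. The same holds cyclically.

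We use the familiar trichotomy for Dirac graphs (see~\cite{KLS}). Let $\beta\ll\beta_0\ll1$. Then one of the following holds.
\begin{enumerate}
\item $e(X,Y)>2\beta n^2$ whenever $|X|,|Y|\ge(\frac12-\beta)n$.
\item $e(X,V\setminus X)\le\beta_0n^2$ for some set $X$ of size $\lceil(\frac12-\beta)n\rceil$.
\item $G$ is $(\frac12,\beta_0)$-extremal.
\end{enumerate}
Indeed, let $X,Y$ of size $\lceil(\frac12-\beta)n\rceil$ violate~(1). If $|X\cap Y|<\sqrt\beta n$, then (2) holds. Otherwise some vertex of $X\cap Y$ has at most $4\sqrt\beta n$ neighbours in $X\cup Y$. Then $|X\setminus Y|\le5\sqrt\beta n$, and $X$ witnesses~(3).

\subsection*{Case 1}
Take $1/C\ll\eta\ll\kappa\ll\xi\ll\beta$. Call a $3$-path with at least six vertices \emph{open} if its first two vertices and its last two vertices form $\xi$-good sets. By random sampling there is a set $R$ of $(\kappa+o(1))n$ vertices in which all the quantities $|N(x)\cap N(y)|$ and $e(N(x),N(y))$ have the same densities as in $V$, up to $o(1)$. Let $D$ arise from $V$ or from $R$ by deleting a proportion at most $\xi^2$ of the vertices. Then
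\begin{equation}\label{eq:dense}
e(N(x)\cap D,N(y)\cap D)\ge\beta|D|^2\qquad\text{for all }x,y\in V.
\end{equation}
A $\xi$-good pair has at least $\xi|D|/2$ common neighbours in $D$, and any other pair has at most $2\xi|D|$. We describe two operations inside such a set $D$.

\step{Wrapping a vertex $w$.}
By~\eqref{eq:dense} and Lemma~\ref{lem:convex}(ii), $N(w)\cap D$ contains at least $\beta^{16}|D|^8$ sequences of four pairs in which consecutive pairs are completely joined in $G$. In all but $4\xi|D|^8$ of them the first and last pairs are $\xi$-good. The further edges needed for an open $3$-path form two disjoint paths. The vertex $w$ can be inserted in the middle of this $3$-path, and removed again, without changing the ends.

\step{Joining two open paths.}
Let one path end in $z_3z_2z_1$ and the other begin with $z_1'z_2'z_3'$. By~\eqref{eq:dense}, $G[D]$ has $\Omega(n^3)$ triangles. So there are $\Omega(n^4)$ tuples $(x_4,x_5,x_6,x_7)$ for which $x_4x_5x_6$ and $x_5x_6x_7$ are triangles. By~\eqref{eq:dense} again, these extend to $\Omega(n^{10})$ walks $x_1\dots x_{10}$ in $G[D]$ with $x_1\in N(\{z_1,z_2\})$ and $x_{10}\in N(\{z_1',z_2'\})$. Lemma~\ref{lem:convex}(ii) blows them up to $\Omega(n^{20})$ sequences of pairs $U_1,\dots,U_{10}$. To join the two paths through such a sequence, we need only the edges of the four disjoint paths
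\[
z_3U_1U_3U_5,\qquad z_1U_2U_4,\qquad U_7U_9z_1',\qquad U_6U_8U_{10}z_3'.
\]

\step{Finding the random edges.}
Each operation offers at least $\theta n^h$ tuples of distinct new vertices, where $h\le20$ and $\theta=\theta(\kappa)>0$. Order the coordinates along the required paths, starting each path at its old vertex if it has one. Repeatedly discard all tuples that begin with a proper initial segment having fewer than $\theta n/(2h)$ continuations. At most $\theta n^h/2$ tuples are lost.

Now choose the coordinates one at a time. When the next vertex must be a random neighbour of a chosen vertex $v$, expose the pairs from $v$ to the available continuations. This fails with probability at most $(1-p)^{\theta n/(2h)}\le n^{-2}$. We use one fresh random graph for all wrappings and another for all joinings. In each of them a vertex plays the role of $v$ at most once and is never available afterwards. So no pair is exposed twice, and a.a.s.\ all operations below succeed.

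\step{Building the cycle.}
Wrap every vertex of $R$ and join the resulting paths into one open path $P_0$, always using new vertices outside $R$. Then $|V(P_0)|\le30\kappa n$. As $G$ is not $(\frac12,\beta)$-extremal, we can apply the Covering Lemma with $Z=V(P_0)$, $d=1$ and the words $(\lb^2\la^2)^t\lb^2$. It partitions the other vertices into at most $\eta n$ open paths and single vertices. Wrap the single vertices and join all the paths, including $P_0$, cyclically, now using vertices of $R$. This needs at most $28(\eta n+1)\le\xi^2|R|$ vertices. Removing them from their places in $P_0$ leaves a copy of $C_n^3$.

\subsection*{Case 2}
Take $\beta_0\ll\zeta\ll1$. Each of the sides $X$ and $V\setminus X$ misses only $O(\beta_0n^2)$ of its possible edges. So at most $\zeta n$ vertices are \emph{weak}, meaning that they have more than $\zeta n$ non-neighbours on their side. Move each weak vertex to a side containing at least $n/4$ of its neighbours. Every other vertex now has at most $2\zeta n$ non-neighbours on its side.

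There are $\Omega(n^6)$ ways to choose a triangle of $G$ on non-weak vertices in each side. The six further edges needed to make them a $3$-path form a $4$-cycle with two pendant edges. Two disjoint copies of this graph have $\omega n\ge np\to\infty$. So Lemma~\ref{lem:janson} a.a.s.\ gives two disjoint such $3$-paths. It remains to order each side as a $3$-path of $G$ that begins and ends with the two given triangles.

Greedily extend each weak vertex to a $7$-clique by non-weak vertices of its side, keeping all these cliques and triangles disjoint. Fix positions for them so that each weak vertex is in the middle of its clique and any two fixed blocks are separated by at least three positions. Call the other vertices free, and order them so as to minimise the number of non-adjacent pairs at distance at most three.

Any such pair contains a free vertex $u$. All vertices within distance three of a free position are non-weak. Hence all but $O(\zeta n)$ free vertices $u'$ are at distance more than three from $u$, are adjacent to the vertices around $u$, and have $u$ adjacent to the vertices around them. Swapping $u$ and $u'$, as in~\cite{SS}, would contradict minimality. So the order is a $3$-path.

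\subsection*{Case 3}
Take $\beta_0\ll\zeta\ll\gamma\ll1$ and apply Lemma~\ref{lem:part} with $\alpha=\frac12$. While $|A|\ge|B|+2$ and some vertex of $A$ has more than $2\gamma n$ neighbours in $A$, move it to $B$. There are at most $\zeta n$ moves. Then rename the sides so that $s=|B|-|A|\ge0$. Now every vertex has at least $\gamma n/3$ neighbours on the other side, at most $3\zeta n^2$ pairs between the sides are non-edges, and
\[
s\le1\qquad\text{or}\qquad\Delta(G[B])\le2\gamma n.
\]
In this case we call a vertex \emph{weak} if it has more than $\sqrt\zeta n$ non-neighbours on the other side. There are at most $6\sqrt\zeta n$ weak vertices.

\step{Forming units.}
Let $a\in\{0,1\}$ be the parity of $|A|$. We find $a$ triangles in $A$ and $s+a$ disjoint triangles in $B$. In $A$, and also in $B$ if $s\le1$, we take random triangles on non-weak vertices. If $s\ge2$, then $\delta(G[B])\ge s/2$ and we apply Lemma~\ref{lem:sparse} with $F=K_3$ and $K=3$.

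Pair each weak vertex of $A$ with a non-weak random neighbour in $A$. Make each unused weak vertex of $B$ the third vertex of a random path on six vertices of $B$, the other five being non-weak, and view this path as three units. These pairs and paths can be found disjointly by exposing edges one vertex at a time, as in Case~1. On each side an even number of \emph{ordinary} vertices remain, and a fresh random graph a.a.s.\ matches them perfectly. Each side is now split into $u=(|A|-a)/2$ units.

Fix an order inside each triangle and pair. By Lemma~\ref{lem:order} and Theorem~\ref{thm:FKNP}, a.a.s.\ the triangles, six-vertex paths and matching edges in $B$ can be arranged cyclically with a fresh random edge from the last vertex of each to the first vertex of the next. Make all choices concerning ordinary vertices uniformly at random. By symmetry, the ordinary vertices of $B$ then fill their positions uniformly, and those of $A$ are paired uniformly and independently of this.

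\step{Inserting the units of $A$.}
There are $u$ gaps between consecutive units of $B$. A unit of $A$ \emph{fits} a gap if $G$ joins it completely to the two units beside the gap. At most $6\zeta n^2$ pairs of a unit and a gap do not fit.

Each unit of $A$ contains at most one weak vertex, so it has at least $\gamma n/4$ common neighbours in $B$. The two units beside a gap have at least $\gamma n/4$ common neighbours in $A$. For $s\le1$ this holds because they contain at most one weak vertex. For $s\ge2$ it holds because each vertex of $B$ misses at most $2\gamma n$ vertices of $A$. By Lemma~\ref{lem:inj}, applied on both sides, a.a.s.\ the graph of fitting pairs has minimum degree at least $\tau u$ for some $\tau=\tau(\gamma)>0$.

Theorem~\ref{thm:match} gives an $O(1/n)$-spread assignment of the units of $A$ to gaps that they fit. By Lemma~\ref{lem:order}, the set of ordered pairs of successive units of $A$ is $O(1/n)$-spread as well. Each such pair requires one random edge, from the last vertex of one unit to the first vertex of the other, and distinct pairs require distinct edges. By Theorem~\ref{thm:FKNP}, a fresh random graph a.a.s.\ contains all the required edges for some assignment. This gives a copy of $C_n^3$.\qed

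\section{Proof of auxiliary lemmas}\label{sec:aux}

\subsection{The Tiling Lemma}
Write $F=F(\lambda,t)$, $\rho=\rho(\lambda)$ and $\rho'=\rho(\lambda')$, so that $r-1\le\rho'\le\rho<r$. Number the vertices of $F$ as $1,\dots,b$. They form $t$ runs, of sizes $s_1,\dots,s_t\ge r$. Two vertices are adjacent exactly when they differ by less than $r$, or differ by $r$ and lie in the same run. For $x$ in run $i+1$ put $g(x)=1-\{i\lambda'\}$, where the braces denote the fractional part. Let $c=1/(2\Lambda^2)$.

For $r=3$, some subgraphs of $F$ can have $1$-density very close to $\rho$. The next claim shows that they must contain a vertex at which $g$ is small, and such vertices are rare.

\begin{claim}\label{cl:gap}
Every connected $J\subseteq F$ with $v\ge2$ vertices and $e$ edges has a vertex $x$ such that
\[
v-1-e/\rho\ge2cg(x)+cv/t .
\]
\end{claim}

\begin{proof}
We may assume $J$ is induced. Connectedness then means that consecutive vertices of $J$ are adjacent. In particular, $J$ meets every run between its first and last vertex. Put $D(J)=\rho'(v(J)-1)-e(J)$. We first show that
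\begin{equation}\label{eq:def}
D(J)\ge rg(x)/\Lambda\qquad\text{for some }x\in V(J).
\end{equation}

Suppose $J$ has at least three vertices and is not an interval. Let $z$ be its first vertex and $y$ the first later vertex missing from $J$. If $y\le z+r$, then $z$ has at most $r-1$ neighbours in $J$, and we delete $z$. Otherwise $y$ is adjacent to its $r-1$ predecessors and to the next vertex of $J$, and we add $y$. Neither step increases $D$, destroys connectedness or involves a new run. Each step shortens the span of $J$ or fills a hole in it. So it suffices to prove~\eqref{eq:def} for single edges and for intervals.

If $2\le v\le r$, then $D(J)\ge(v-1)(r-1-v/2)\ge1$, which suffices. Let $J$ be an interval with $v>r$ vertices, of which $v_a$ lie in run $a$. Put $\theta=\rho'-(r-1)=1-r/\lambda'$. Then $e=(r-1)v-\binom r2+\sum_a(v_a-r)^+$, and so
\[
D(J)=\binom{r-1}2+\theta(v-1)-\sum_a(v_a-r)^+ .
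\]
If the sum is zero, then $D(J)\ge1$. Otherwise the runs with $v_a\ge r$ are consecutive, say $i+1,\dots,i+j$. They contain $v'\le j\lambda'+\{i\lambda'\}$ vertices of $J$, and the sum equals $v'-rj$. As $rj\ge(1-\theta)(v'-\{i\lambda'\})$, we get
\[
D(J)\ge1+\theta(v'-1)-v'+(1-\theta)(v'-\{i\lambda'\})=(1-\theta)(1-\{i\lambda'\}).
\]
This proves~\eqref{eq:def}.

Return to the original $J$. If $b=rt$, then $g\equiv1$ and $v\le rt$. So~\eqref{eq:def} gives
\[
\rho(v-1)-e\ge\frac r{2\Lambda}\Big(g(x)+\frac v{rt}\Big).
\]
Otherwise $\lambda'\le\lambda-1/t$, whence $\rho-\rho'\ge r/(\Lambda^2t)$ and
\[
\rho(v-1)-e\ge\frac r\Lambda g(x)+\frac{rv}{2\Lambda^2t}.
\]
In both cases the claim follows on dividing by $\rho<r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tile}]
Part~(i) follows from Claim~\ref{cl:gap}. For~(ii) take $1/C\ll1/L\ll\eps,c$. We show that a.a.s., for all $2\le t\le L\log n$,
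\begin{equation}\label{eq:brick}
\text{every set of $N\ge n^{1-c/t}/L$ vertices contains a random copy of $F(\lambda,t)$.}
\end{equation}

Fix $t$ and such a set. Let $t'$ be the denominator of $\lambda'=b/t$ in lowest terms. For $0\le i<t$, the numbers $1-\{i\lambda'\}$ take each of the values $1/t',2/t',\dots,1$ exactly $t/t'$ times. Therefore
\begin{equation}\label{eq:sum}
\sum_{x\in V(F)}n^{-cg(x)}\le(\Lambda+1)\,t\int_0^1n^{-cy}\,dy\le\frac{(\Lambda+1)L}c .
\end{equation}

Apply Janson's inequality to all injections of $V(F)$ into the set. The common edges of two copies split into components, and each component defines an isomorphism between two connected subgraphs of $F$. A uniformly random injection takes $v$ prescribed values with probability at most $(2/N)^v$, since $b\le N/2$. Hence
\[
\frac{\mu+\Delta}{\mu^2}\le\sum_{q\ge1}\Sigma^q,\qquad\text{where}\qquad \Sigma=\sum_{\iota\colon J\to J'}(2/N)^{v(J)}p^{-e(J)},
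\]
and $\iota$ ranges over the isomorphisms between connected subgraphs of $F$ with at least one edge.

Let $x\in V(J)$ and $x'\in V(J')$ be given by Claim~\ref{cl:gap}, and average the two inequalities. As $e(J)\ge v/2$, where $v=v(J)$, the term of $\iota$ is at most
\[
\frac1n\Big(\frac{2n^{1-c/t}}{N\sqrt C}\Big)^{v}n^{-cg(x)-cg(x')}\le\frac1n\Big(\frac{2L}{\sqrt C}\Big)^{v}n^{-cg(x)-cg(x')}.
\]
Since $F$ has maximum degree at most $2r$, at most $K^v$ isomorphisms correspond to given $x$, $x'$ and $v$, where $K=K(r)$. By~\eqref{eq:sum},
\[
\Sigma\le\frac1n\Big(\frac{(\Lambda+1)L}c\Big)^2\sum_{v\ge2}\Big(\frac{2KL}{\sqrt C}\Big)^v\le\frac1{8n}.
\]
So the set contains no copy with probability at most $e^{-2n}$. A union bound gives~\eqref{eq:brick}.

Now remove copies from $U$ greedily until fewer than $n/\log^2n$ vertices remain. While at least $n/L$ vertices remain, use $t=\lfloor L\log n\rfloor$. When their number lies in $[e^{-i}n/L,e^{1-i}n/L)$ for some $i\ge1$, use $t=\lfloor c(\log n)/i\rfloor$. Here $i=O(\log\log n)$, so $t\ge2$, and~\eqref{eq:brick} applies at every step. Each copy has at least $3t$ vertices. So the number of copies is at most
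\[
\frac n{L\log n}+\sum_{i\ge1}\frac{e^{1-i}n}L\cdot\frac i{c\log n}\le\frac{\eps n}{\log n}.\qedhere
\]
\end{proof}

\subsection{The Absorbing Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
We may assume $\xi\le\alpha^{2r}/2$, and we write good for $\xi$-good. By Lemma~\ref{lem:convex}(i), for $s\le2r$ a proportion at least $\xi$ of the $s$-tuples from any set are good. Take $1/C\ll\eta\ll\kappa\ll\eps\ll\xi,1/r$, and also $\eps\ll\alpha-\frac13$ if $\alpha>\frac13$. For $w\in V$ let $T_w$ be the set of vertices $a$ for which $\{w,a\}$ is good. Since $\sum_a|N(a)\cap N(w)|\ge\alpha^2n^2$, we have $|T_w|\ge\xi n$.

By random sampling there are sets $R_0\subseteq U$ with $|U|=N$ and $|R_0|=\lceil\kappa N\rceil$ such that every $T_w$, and every $N(S)$ with $|S|\le2r$, has the same density in $U$ and in $R_0$ as in $V$, up to $\eps$. Call a set \emph{ample} if it arises from $U$ or $R_0$ by deleting a proportion at most $\eps$ of the vertices.

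\begin{claim}\label{cl:gadgets}
A.a.s.\ the following holds in $G\cup G(n,p)$ for every ample set $D$.
\begin{enumerate}[label=\upshape(\alph*)]
\item For all good $r$-sets $S,S'$, the set $D$ contains an $r$-path on at most $4r$ vertices with one end in $N(S)$ and the other in $N(S')$.
\item For all $w\in V$ and $a\in T_w\setminus\{w\}$, there are $u_1,\dots,u_{2r}\in D$ such that $u_1\dots u_r\,w\,a\,u_{r+1}\dots u_{2r}$ is a good $r$-path once the edge $wa$ is added.
\item Every $Y\subseteq R_0$ with $|Y|\ge\eps|R_0|/2$ contains a vertex $w$ with an \emph{absorber}. This is a good $r$-path on $w$ and $3r-1$ vertices of $D$ that remains an $r$-path with the same ends when $w$ is removed.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the claim]
There are $2^{O(N)}$ instances. For each we exhibit $\Omega(N^h)$ tuples of $h$ vertices of $U$ whose missing edges form a fixed graph of $1$-density at most $d_0$. Lemma~\ref{lem:janson}, applied inside $U$, then proves the claim.

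For $r\ge4$ we use the following observation. Suppose an ordered graph has at most $2r+2$ vertices, and each has at most $r-1$ earlier neighbours, except for one vertex that may have $r$. Then a subgraph on $v\ge2$ vertices has at most $2+(r-1)(v-2)\le(r-1)(v-1)-1$ edges. So the $1$-density is at most $d_0$.

(a) Put $X=N(S)\cap D$ and $X'=N(S')\cap D$. Suppose first that $r\ge4$ or $\alpha\le\frac13$. Choose good tuples $x_1,\dots,x_r$ in $X$ and $y_1,\dots,y_r$ in $X'$, with common neighbours $x\in D$ and $y\in D$, respectively. Take the sequence $x_1\dots x_r\,x\,y\,y_1\dots y_r$. For $r\ge4$ the observation applies, with $y$ as the exception. For $r=3$ the missing edges form two copies of $P_4^2$, on $\{x_1,x_2,x_3,y\}$ and $\{x,y_1,y_2,y_3\}$, together with $xy$ and $x_3y_1$. This graph is $K_4$-free, and any $v\ge5$ of its vertices span at most $\frac53(v-2)+2\le\frac74(v-1)$ edges. So its $1$-density is at most $\frac74$.

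Now let $r=3$ and $\alpha>\frac13$. The graph $G[D]$ has minimum degree at least $(\frac13+\sigma)|D|$, where $\sigma=(\alpha-\frac13)/2$. So two of any three neighbourhoods in $G[D]$ share at least $\sigma|D|$ vertices. Apply this to $x\in X$, $y\in X'$ and each neighbour of $x$ or $y$. It follows that, in $G[D]$, there are $\Omega(N)$ walks of length two from $x$ to $y$, or there are $\Omega(N^2)$ walks of length three from $x$ to $y$, or both $x$ and $y$ lie in $\Omega(N^2)$ triangles. One of these alternatives holds for a third of all pairs $(x,y)$.

In the first two cases, blow up each vertex of the walks to a triple by Lemma~\ref{lem:convex}(ii). Only disjoint triangles are then missing. In the third case the same lemma gives $\Omega(N^{10})$ sequences $x_1x_2x_3x'x''y''y'y_1y_2y_3$ with $x_i\in X$ and $y_i\in X'$ such that all $x_ix'x''$ and $y_iy'y''$ are triangles of $G$. The blocks of the missing graph are two triangles, two edges and a $4$-cycle. So its $1$-density is $\frac32$.

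(b) Choose two good $r$-tuples in $N(\{w,a\})\cap D$. For $r=3$ the missing edges, other than $wa$, form two triangles joined by an edge. For $r\ge4$ the observation applies.

(c) Choose $w\in Y$, then a good tuple $u_1,\dots,u_{2r}$ in $N(w)\cap D$, and then common neighbours $z_1,\dots,z_{r-1}\in D$ of this tuple. Take the sequence $u_1\dots u_r\,z_1\dots z_{r-1}w\,u_{r+1}\dots u_{2r}$. The missing edges form three disjoint $r$-cliques together with $u_ru_{r+1}$, which is needed when $w$ is removed. The $1$-density is $r/2\le d_0$.
\end{proof}

Expose a first random graph, and assume the claim holds. By~(c), greedily choose disjoint absorbers for the vertices of a set $R\subseteq R_0$ with $|R|\ge(1-\eps/2)|R_0|$. By~(a), join them into one good $r$-path $P_0$. All additional vertices are taken from the unused part of $U\setminus R_0$, which stays ample because $\kappa\ll\eps$.

Put $Z=V(P_0)$. With a second random graph, the hypothesis partitions $V\setminus Z$ into at most $\eta N$ good paths and single vertices. In a third random graph, a.a.s.\ each single vertex $w$ in turn has a new neighbour $a\in T_w\cap R$. Indeed, there are always at least $\xi\kappa N/2$ candidates, and $pN\ge n^{1/6}$.

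By~(b), extend each edge $wa$ to a good path. By~(a), join all the paths, including $P_0$, cyclically. In these steps take all new vertices from $R$. At most $7r(\eta N+1)$ are needed, so the unused part of $R$ stays ample. Finally, remove the used vertices of $R$ from their absorbers. What remains is a copy of $C_n^r$.
\end{proof}

\subsection{The Filling Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:fill}]
Shrink $A'$ until its size is the number of letters $\la$. The \emph{surrounding} of a component of the $\la$-graph is the set of letters $\lb$ within distance $r$ of it. A vertex of $A$ \emph{fits} the component if $G$ joins it to all vertices assigned to the surrounding. By~(E2), each component is fitted by all but $36r\gamma n$ vertices of $A$. By~(E3), each non-weak vertex fits all but $2r\zeta n$ components.

Call the components with $g$ letters \emph{main}. We can greedily select $\gamma n$ main components whose surroundings are disjoint and consist of randomly assigned letters. Each vertex of $A$ has at least $\gamma n/3$ neighbours in $B'$. So by Lemma~\ref{lem:inj}, and as $\zeta\ll\gamma$, a.a.s.\ each vertex of $A$ fits more than $\zeta n$ main components. Assign the weak vertices of $A'$ to distinct main components that they fit. If $g=2$, complete each of these by a non-weak random neighbour that fits too. There are always $\Omega(n)$ candidates, so a.a.s.\ this succeeds.

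Next fill the components that are not main, one at a time. At least $\sqrt\gamma n/2$ unused vertices fit the current component. By Lemma~\ref{lem:janson}, a.a.s.\ every set of this size contains a copy of it in a fresh random graph.

There remain $q\ge\sqrt\gamma n/2$ main components and $gq$ non-weak vertices. If $g=2$, pair these vertices by a fresh random perfect matching. The graph recording which of the $q$ vertices or pairs fit which components has minimum degree at least $q/2$. Hall's theorem completes the assignment.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

The perturbed threshold for $C_n^r$ is now known for every $\alpha$ when $r\le3$. For $r\ge4$ our results do not cover the range $\frac1{r+1}<\alpha\le\frac12$. The case of the cube suggests that two problems arise there. One is to find the best words, which need not be evenly spaced. The other is to connect paths at the resulting probability, which would require lowering $d_0$ in the Absorbing Lemma.

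\begin{question}
Let $r\ge4$ and $\frac1{r+1}<\alpha<\frac12$. Does the complete bipartite graph $H_\alpha$ always attain the perturbed threshold for $C_n^r$?
\end{question}

\appendix
\section{Supplementary proofs}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:janson}]
Let $h=v(F)$, and note that $\mu=|\cE|p^{e(F)}$. For a fixed injection and a subgraph $J$ of its image, $O(n^{h-v(J)})$ injections have an image containing $J$. Hence
\[
\mu+\Delta\le|\cE|p^{2e(F)}\sum_{J\subseteq F,\ e(J)\ge1}O\big(n^{h-v(J)}p^{-e(J)}\big)=O\Big(\frac{\mu^2}{\theta\omega(F)n}\Big),
\]
and Janson's inequality applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Let $h=v(F)$ and $\gamma=1/(8hK)$. For a set $Y$ of at most $hKm\le n/8$ vertices, $H-Y$ has at least $mn/4-\gamma n|Y|\ge mn/8$ edges. So $\Omega(mn^{h-1})$ injections of $V(F)$ into $V(H)\setminus Y$ send $e$ to an edge of $H$. By Lemma~\ref{lem:janson}, for large $C$ the probability that none embeds $F-e$ in $G(n,p)$ is at most $n^{-2hKm}$. Take a union bound over $Y$ and choose the copies greedily.
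\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inj}]
Expose the images of $\lfloor\tau n/(2s)\rfloor$ of the sets in turn. At least $\tau n/2$ vertices of $X$ stay unused. So, whatever happened before, each set lands in $X$ with probability at least $(\tau/2)^s$. Now apply Chernoff's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
If the relations can hold together, they form either a full cycle or $u\le q$ disjoint paths on $q+u$ objects. In the second case the positions of the first objects of the paths determine the rest. So the probability is at most $n^u(K/n)^{q+u}\le(K^2/n)^q$. In the first case $q=b$, and it is at most $n(K/n)^b\le(K^2/n)^b$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:part}]
Let $B_0$ be a set of $\lceil(1-\alpha-\beta)n\rceil$ vertices spanning at most $\beta n^2$ edges, and put $A_0=V\setminus B_0$. By the degree condition, at most $3\beta n^2$ pairs between $A_0$ and $B_0$ are non-edges. So all but $6\beta n/\zeta$ vertices of $A_0$ miss at most $\zeta n/2$ vertices of $B_0$. Let $A$ be the set of vertices with at least $\gamma n$ neighbours in $B_0$, and put $B=V\setminus A$. Then $|A\cap B_0|\le2\beta n/\gamma$ and $|A_0\setminus A|\le6\beta n/\zeta$. So $A$ and $A_0$ differ in at most $\zeta n/2$ vertices. This gives (E1), (E3) and the first part of (E2). The second part of (E2) follows from the first and $\delta(G)\ge\alpha n$.
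\end{proof}

\end{document}
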